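\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,a4wide}

\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The Geometry of Pencils on a Curve of Genus Two\\ and its Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a deterministic encoding into every curve of genus two over a finite field of odd characteristic, and into every hyperelliptic curve with rational Weierstrass points. The formula for the encoding is found in probabilistic polynomial time. For the second family, and for all curves of genus two outside an explicit exceptional locus, finding it reduces deterministically to factoring polynomials of bounded degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

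A point on a curve $y^2=f(x)$ over a field with $q$ elements is easily found by trying random values of $x$. Finding one in deterministic polynomial time is a much harder problem, raised by Schoof \cite{Sch} for elliptic curves. Cryptographic protocols such as \cite{BF} call for more, namely an {\it encoding}. This is a formula of bounded size that turns a field element into a point of the curve, involves no search, and reaches a positive proportion of the points.

The case of genus one is well understood. In 2005, Ska{\l}ba \cite{Ska} found non-constant rational functions $x_1$, $x_2$, $x_3$ such that $f(x_1)f(x_2)f(x_3)$ is a square, so that one of the three factors always takes a square value. In 2006, Shallue and van de Woestijne \cite{SW} used an identity of this kind to treat all elliptic curves. In 2009, Icart \cite{Ic} gave an encoding by a cubic radical when $q\equiv 2\bmod 3$. Couveignes and Kammerer \cite{CK} traced it back to a family of lines cutting the cubic curve with square twisted discriminant, and showed that there are infinitely many such families.

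In higher genus only special curves have been reached. Ulas \cite{Ul} treated $f=x^n+ax+b$ and $f=x^n+ax^2+bx$, and asked whether an identity like Ska{\l}ba's exists for every $f$, even over the complex numbers. Fouque and Tibouchi \cite{FT} treated odd polynomials. Kammerer, Lercier and Renault \cite{KLR} found two-dimensional families in genus two, and set the goal of reaching every curve of this genus. Couveignes and Lercier \cite{CL} reached a positive proportion of them when $q\equiv 2\bmod 3$. They need two rational points whose difference has order three. Very recently, Fadavi and Jao \cite{FJ} obtained injective encodings for all odd $q$ when the curve has an {\it admissible} rational point, which not every curve does.

We show that {\it every} curve of genus two over a finite field of odd characteristic has an encoding (Theorem~\ref{th:all}). It runs in time $(\log q)^{2+o(1)}$. Its coefficients are computed once, by a probabilistic algorithm whose output is always correct. We then remove this use of randomness for all curves outside an explicit locus, which contains a proportion $O(1/q)$ of them (Theorem~\ref{th:det}). That construction relies on factoring polynomials of bounded degree. We also answer Ulas's question for all split polynomials, and so over the complex numbers (Theorem~\ref{th:split}). This gives encodings for a positive proportion of the hyperelliptic curves of each genus.

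As in \cite{CK,CL}, our points come from cubic equations depending on a parameter $t$. We recall in Section~\ref{sec:solve} that a cubic with non-square discriminant has a unique rational root. Fadavi and Jao use this fact too, and they make the discriminant $\Delta(t)$ a non-square by means of an involution preserving its zeros. Asking for such a symmetry restricts the curve, and so does asking that $\Delta$ be nearly a square. We only ask that the zeros of $\Delta$ be {\it rational}. This costs no moduli. We prove in Section~\ref{sec:split} that the product of the values of a split binary form, at the vertices of a suitable cube, can be put in any prescribed square class. Such cubes go back to Prouhet and are familiar from Gowers norms. The closest earlier results are due to Im and Larsen \cite{IL}, who find points on split hyperelliptic curves with the Hales--Jewett theorem, and to Ter\"av\"ainen \cite{Ter}, who studies the Liouville function at products of linear factors. In Section~\ref{sec:pencils} we show that the eight branch points of the cubic pencils on any curve of genus two are permuted by the full symmetric group. So many of these pencils have a split discriminant.

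We do not know how to find such a pencil without random choices. For the deterministic construction we let the parameter move on a curve of genus one instead of a line. Section~\ref{sec:lang} explains how to find points on these curves. In Section~\ref{sec:tangents} we view the six Weierstrass points as six tangents to a conic, and we cut them with lines. This produces an elliptic curve carrying an identity with three or four factors. Section~\ref{sec:exc} describes the curves for which this second method fails.

Throughout, $k$ is a field of characteristic different from $2$, with algebraic closure $\bar k$. Unless stated otherwise it is finite with $q$ elements, and $k_n$ is its extension of degree $n$. A hyperelliptic curve of genus $g$ is written $y^2=F(X,Z)$, where $F$ is a separable binary form of degree $2g+2$. We set $f(x)=F(x,1)$. Since $F$ has even degree, the square class of $F(v)$ only depends on the point of $\PP^1$ defined by the vector $v$. The word {\it bounded} means bounded in terms of the genus alone, and the genus is fixed in all complexity statements.

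\section{Solving quadratic and cubic equations}\label{sec:solve}

In this section we recall two situations where a root can be extracted deterministically. The first is a case of Stickelberger's theorem.

\begin{lemma}\label{lem:cubic}
A binary cubic form over $k$ whose discriminant is a non-square has exactly one zero in $\PP^1(k)$. This zero can be computed in deterministic time $(\log q)^{2+o(1)}$.
\end{lemma}

The Frobenius map changes the sign of the square root of the discriminant. So it acts on the three zeros as an odd permutation, that is, as a transposition. If the fixed zero is not at infinity, it is given by a gcd with $x^q-x$, after one exponentiation modulo the cubic. \hfill $\Box$

\medskip
The second is due to van de Woestijne \cite{Wo,SW}. It does not require a non-square to be known.

\begin{lemma}\label{lem:sqrt}
Let $N$ be odd. Given $a_1,\dots,a_N,b\in k^*$ with $a_1\cdots a_N=b^2$, one can find an index $i$ and a square root of $a_i$ in deterministic polynomial time.
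\end{lemma}

Call {\it level} of an element of $k^*$ the $2$-adic valuation of its order. The Tonelli--Shanks algorithm computes a square root of $a$ as soon as it is given an element of larger level than $a$. This settles the case where the $a_i$ do not all have the same level. If they all have level $0$, some power of $a_1$ is a square root of it. If they all have level $\nu>0$, so does their product, because $N$ is odd. Then $b$ has level $\nu+1$. \hfill $\Box$

\section{Encodings and split forms}\label{sec:split}

An {\it encoding} into a curve $C$ over $k$ is a map from $k$, deprived of a bounded set, to $C(k)$, with two properties. Its fibers have bounded size. And it is evaluated with a bounded number of field operations, quadratic characters, and root extractions as in Section~\ref{sec:solve}. So it runs in deterministic polynomial time, and for large $q$ it reaches a positive proportion of $C(k)$. The definition is vacuous when $q$ is bounded, so we may always assume that $q$ is large. Note that trying $x$, $x+1$, $x+2$, and so on, is not an encoding.

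Let $k$ be arbitrary for a moment. Let $F$ be a separable binary form of even degree $r+1\ge 4$ that splits into linear factors over $k$. After a linear change of variables,
\[F(X,Z)=\lambda Z\prod_{i=1}^r(X-a_iZ).\]
We set $m_1=1$, and $m_j=2^{j-2}$ for $2\le j\le r$. The sum of the $m_j$ is $M=2^{r-1}$. To every subset $S$ of $\{1,\dots,r\}$ we attach
\[X_S=\sum_{j\in S}m_ja_j\quad\text{and}\quad Z_S=\sum_{j\in S}m_j.\]
The vectors $(X_S,Z_S)$ are the vertices of a cube whose edges point to the $r$ finite zeros of $F$.

\begin{lemma}\label{lem:cube}
In $k[X,Z]$ we have
\begin{equation}\label{eq:cube}
\prod_S F(X+X_S,Z+Z_S)=Z(Z+M)\,\Pi(X,Z)^2,
\end{equation}
where
\[\Pi(X,Z)=\lambda^{M}\prod_{j=1}^{M-1}(Z+j)\;\prod_{i=1}^r\;\prod_{S\not\ni i}\bigl(X+X_S-a_i(Z+Z_S)\bigr).\]
\end{lemma}

The factor $X-a_iZ$ takes the same value at the vertices $S$ and $S\cup\{i\}$. This accounts for the last double product. As for the factor $Z$, the identity
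\[\prod_{j=1}^r(1+T^{m_j})=(1+T)(1+T+\dots+T^{M-1})=1+2T+\dots+2T^{M-1}+T^M\]
shows that the integer $\sum_{j\in S}m_j$ takes the values $0$ and $M$ once, and each value in between twice. \hfill $\Box$

\medskip
We have $M\ne 0$ in $k$. If $c\ne 1$ and $Z=M/(c-1)$, then $Z(Z+M)=cZ^2$. So we can put the product in Equation~(\ref{eq:cube}) in the square class of our choice. We will use this twice.

\begin{theorem}\label{th:split}
Let $k$ be any field of characteristic different from $2$. Let $f$ be a separable polynomial of degree $2g+1$ or $2g+2$, with $g\ge 1$, having all its roots in $k$. Set $N=2^{2g+1}+1$. There exist non-constant functions $x_1,\dots,x_N\in k(u)$ of degree at most $2g+2$, and $y\in k(u)$, such that
\[f(x_1)\cdots f(x_N)=y^2.\]
If $k$ is finite, the curve $y^2=f(x)$ has an encoding, which is computed from $f$ and its roots in deterministic polynomial time.
\end{theorem}

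A homography sends one zero of $F$ to infinity, so we may assume that $f$ has degree $r=2g+1$. We take $c=f(u)$, $Z=M/(c-1)$ and $X=u$ in Lemma~\ref{lem:cube}, and we set
\[x_S=\frac{u+X_S}{Z+Z_S}=\frac{(u+X_S)(f(u)-1)}{M+Z_S(f(u)-1)}.\]
Then $f(u)\prod_Sf(x_S)$ is the square of an explicit function. Each $x_S$ has degree at most $r+1$ and has a pole at $u=\infty$, so it is not constant. This proves the first assertion. Now let $k$ be finite. For all $u\in k$ outside a bounded set, the $N$ values $f(x_i(u))$ are defined and non-zero, and Lemma~\ref{lem:sqrt} gives a point of the curve. Its abscissa is one of the $x_i(u)$. So a given point comes from at most $N(2g+2)$ values of $u$. \hfill $\Box$

\medskip
As $q$ grows, the proportion of split forms among those of degree $2g+2$ tends to $1/(2g+2)!$. The second use of Lemma~\ref{lem:cube} produces non-squares.

\begin{lemma}\label{lem:nonsquare}
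Let $k$ be finite and let $F$ be as in Lemma~\ref{lem:cube}. Let $\gamma\in k$ be a non-square and set $Z=M/(\gamma-1)$. Assume that $Z+j\ne 0$ for $1\le j\le M$, which excludes at most $M$ values of $\gamma$. Then for all $u\in k$ with at most $rM$ exceptions, one of the $2^r$ values $F(u+X_S,Z+Z_S)$ is a non-square.
\end{lemma}

Their product is $\gamma Z^2\Pi(u,Z)^2$, and $\Pi(u,Z)$ is a non-zero polynomial of degree $rM$ in $u$. \hfill $\Box$

\section{The geometry of cubic pencils}\label{sec:pencils}

Let $C$ be any curve of genus two, with equation $y^2=F(X,Z)$. We call $\iota$ its hyperelliptic involution, $K$ its canonical class and $J$ its Jacobian. Every class $z\in\Pic^3(C)$ defines a pencil of divisors. If $z=K+P_0$ for some point $P_0$, this pencil is $P_0+|K|$. Otherwise it has no base point and defines a map of degree three to $\PP^1$. That map is separable, since $C$ is not rational. Its ramification points are described by the fiber above $z$ of the morphism
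\[\pi:C\times C\rightarrow\Pic^3(C),\qquad (P,Q)\mapsto [2P+Q].\]

\begin{lemma}\label{lem:mono}
For every curve $C$ of genus two over $\bar k$, the morphism $\pi$ is finite and separable of degree $8$, and its monodromy group is $\cS_8$.
\end{lemma}

\paragraph{The degree} In both kinds of pencils, only finitely many divisors have a multiple point. So $\pi$ is finite, and it is flat because both surfaces are smooth. The image of the tangent map at $(P,Q)$ is spanned by the canonical images of $P$ and $Q$, since $2$ is invertible. So $\pi$ is \'etale exactly where $Q\ne P$ and $Q\ne\iota P$. The fiber above $z$ is the inverse image of the curve $z-C$ under $P\mapsto [2P]$. Multiplication by $2$ multiplies the numerical class of a theta divisor $\Theta$ by $4$. So this fiber has degree $4\Theta^2=8$.

\paragraph{A transposition} Let $P_0$ be a general point of $C$. The fiber above $K+P_0$ consists of the six points $(P,P_0)$, where $P$ is a Weierstrass point, and of $(P_0,\iota P_0)$. The map $\pi$ is \'etale at the first six, so the last one has multiplicity two. As $P_0$ varies, these points describe seven curves, each mapping birationally onto the curve $K+C$. The ramification indices above $K+C$ are therefore $1,1,1,1,1,1,2$. The inertia group is generated by a transposition.

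\paragraph{Double transitivity} Let $T$ be the variety of pairs of distinct points $(P,Q)$ and $(P',Q')$ lying in the same \'etale fiber of $\pi$. All its components are surfaces, and we want to show that there is only one. The defining condition reads
\begin{equation}\label{eq:pair}
Q'-Q\sim 2P-2P',\qquad\text{that is,}\qquad Q'+\iota Q\sim K+2P-2P'.
\end{equation}
If $2P\sim 2P'$ on $T$, then $Q=Q'$, and $P$, $P'$ are distinct Weierstrass points. This locus is at most a curve. Elsewhere, the class $K+2P-2P'$ contains a unique effective divisor, and choosing $(Q,Q')$ amounts to ordering its two points. So $T$ is birationally a double cover of the surface $C\times C$ with coordinates $(P,P')$.

Assume that $T$ is reducible. Then Equation~(\ref{eq:pair}) has a solution where $Q$ and $Q'$ are rational maps from $C\times C$ to $C$. Such a map, followed by an embedding of $C$ in $J$, is a morphism of the form $h_1(P)+h_2(P')$. One of $h_1$ and $h_2$ is constant, for otherwise $C$ would be stable under infinitely many translations. So each of $Q$ and $Q'$ depends on one variable only. By Equation~(\ref{eq:pair}), one depends on $P$ and the other on $P'$. We obtain a morphism $C\rightarrow C$ that induces multiplication by $\pm 2$ on $J$. It is non-zero on differentials, so it is separable. By Hurwitz's formula it is an automorphism. This is absurd, because multiplication by $\pm2$ is not invertible.

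So the monodromy group is doubly transitive. It contains a transposition, hence all of them. \hfill $\Box$

\medskip
We now write equations for these pencils. Let $U$, $V$, $W$ be binary cubic forms such that
\begin{equation}\label{eq:UVW}
F=V^2-UW.
\end{equation}
The function $t=(y-V)/U$ on $C$ satisfies $\Phi_t(X,Z)=0$, where
\[\Phi_t=Ut^2+2Vt+W.\]
Conversely, every zero of the cubic form $\Phi_t$ gives a point of $C$, with $y=Ut+V$. For $t=\infty$ we take $\Phi_\infty=U$ and $y=-V$. We call $\Delta$ the discriminant of $\Phi_t$, viewed as a binary form of degree $8$ in the homogeneous coordinates of $t$.

\begin{theorem}\label{th:all}
There is an absolute constant $q_0$ such that the following holds for every odd $q\ge q_0$ and every curve $C$ of genus two over $k$.
\begin{enumerate}
\item Equation~(\ref{eq:UVW}) has a solution over $k$ such that $\Delta$ has eight distinct zeros in $\PP^1(k)$. A Las Vegas algorithm finds such a solution, together with these zeros, in expected polynomial time.
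\item The curve $C$ has an encoding, which is computed from these data and a non-square. It is defined on all but at most $448$ elements of $k$, and its fibers have at most $128$ elements. It uses at most $128$ quadratic characters and solves one cubic equation, so it runs in deterministic time $(\log q)^{2+o(1)}$.
\end{enumerate}
\end{theorem}

Call a class $z\in\Pic^3(C)(k)$ {\it split} if $\pi^{-1}(z)$ consists of eight distinct rational points. Let $Y$ be the surface parametrizing the \'etale fibers of $\pi$ together with an ordering of their points. By Lemma~\ref{lem:mono} it is absolutely irreducible. As $C$ and $k$ vary, these surfaces are the fibers of a single morphism of finite type, whose base is the scheme of separable sextics over $\mathbb Z[1/2]$. So the Lang--Weil estimate \cite{LW} holds with an absolute constant. It gives $\#Y(k)=q^2+O(q^{3/2})$, and there are
\[\frac{q^2}{8!}+O(q^{3/2})\]
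split classes. Such a class is not of the form $K+P_0$. It defines a map of degree three with eight rational ramification points. These lie in eight different fibers, so the map has eight rational branch points.

The algorithm draws a random monic cubic polynomial $U$. If $U$ is separable and prime to $f$, and $f$ is a square modulo $U$, it draws one of the at most eight square roots $V$, of degree at most two. It sets $W=(V^2-f)/U$, computes $\Delta$ and factors it. It starts again if any test fails. Each trial takes expected polynomial time \cite{Be}.

The function $t$ has degree three, with polar divisor $D=\{U=0,\ y=-V\}$. The functions $t$ and $X/Z$ generate $k(C)$, because their degrees are coprime. So $\Phi_t$ is the minimal equation of $X/Z$ over $k(t)$, and $\Delta\ne0$. Where $\Delta$ does not vanish, the fiber of $t$ has three distinct points. So $\Delta$ vanishes at all the branch points of $t$, and the trial succeeds whenever the class of $D$ is split. A split class contains $q+1$ rational effective divisors, none of which contains a fiber of $X/Z$. All but $O(1)$ of them are reduced and avoid the Weierstrass points and the points at infinity. Each of these is the divisor $D$ of exactly one pair $(U,V)$. The probability of success is thus at least $1/(8\cdot 8!)-O(q^{-1/2})$. This proves the first assertion.

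We now apply Lemma~\ref{lem:nonsquare} to $\Delta$, with $r=7$ and $M=64$. A suitable $\gamma$ is drawn at random along with the other data. We obtain $128$ homographies $u\mapsto t_S(u)$. For all $u$ with at most $7\cdot 64=448$ exceptions, $\Delta$ takes a non-square value at one of the $t_S(u)$. We take the first such $t=t_S(u)$. Lemma~\ref{lem:cubic} gives the rational zero of $\Phi_t$, hence a point of $C(k)$. This point determines $t$, so it comes from at most one $u$ for each $S$. \hfill $\Box$

\medskip
The second assertion does not depend on the genus. The same argument gives an encoding into any curve having a map of degree three to $\PP^1$ whose branch points are simple and rational.

\section{Points on curves of genus one}\label{sec:lang}

From now on we consider deterministic algorithms that may call a routine for factoring polynomials of bounded degree over $k$ and its extensions of bounded degree. We say that such an algorithm runs in polynomial time {\it up to factoring}.

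Berlekamp \cite{Be} reduces this routine to the case of the prime field, and implements it in deterministic polynomial time when the characteristic is bounded. R\'onyai \cite{Ro} implements it in every characteristic under the generalized Riemann hypothesis. A recent preprint \cite{OAI} announces an unconditional deterministic polynomial time algorithm for factoring over prime fields. Granting that result, the words ``up to factoring'' can be deleted below. None of our proofs depends on it.

Up to factoring, we can find a non-square in $k$ by extracting successive square roots of $-1$. We can also solve zero-dimensional systems of bounded size, and compute Riemann--Roch spaces on curves of bounded degree \cite{Hess}.

Shallue and van de Woestijne \cite{SW} construct, in deterministic polynomial time, an encoding into any elliptic curve given by a Weierstrass equation. Our curves of genus one will come without an origin. The next lemma supplies it, by a standard descent argument.

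\begin{lemma}\label{lem:lang}
Let $E$ be a smooth curve of genus one over $k$, given by equations of bounded degree in a projective space of bounded dimension. One can compute a point of $E(k)$, and an encoding into $E$, in polynomial time up to factoring.
\end{lemma}

A hyperplane section gives a point $O\in E(k_n)$, with $n$ bounded. We compute a Weierstrass model of $(E,O)$ over $k_n$. Let $J$ be the Jacobian of $E$. We can now compute in $J(k_n)$ and apply the Frobenius map, so we can test membership in $J(k)$. We can also list the quotients of a given element by a bounded integer, by factoring division polynomials.

Let $D$ be the sum of the $n$ conjugates of $O$. The map $\nu:E\rightarrow J$ sending $P$ to $[nP-D]$ is defined over $k$. The set $E(k)$ is not empty, by the Hasse--Weil bound. So $\nu(E(k))$ is a coset of $nJ(k)$ in $J(k)$. Suppose that we have a bounded list of elements of $J(k)$ meeting every such coset. For each element $R$ of the list, we solve $\nu(P)=R$ in $E(k_n)$. One of the solutions found in this way is rational.

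To make this list, it suffices to find generators of the $\ell$-Sylow subgroup of $J(k)$ for each prime $\ell$ dividing $n$. We start with a basis $S_1,\dots,S_d$ of $J(k)[\ell]$, where $d\le 2$. At every stage the $S_i$ will generate an $\ell$-group $A$ containing $J(k)[\ell]$. So they will form a basis of $A/\ell A$. We run through the combinations $S=\sum c_iS_i$ with $0\le c_i<\ell$ whose first non-zero coefficient $c_j$ is $1$. If one of them equals $\ell S'$ with $S'\in J(k)$, we replace $S_j$ by $S'$. This makes $A$ strictly larger, so it happens $O(\log q)$ times.

When it no longer happens, $A$ is the Sylow subgroup. Otherwise there would be some $S'\in J(k)$ outside $A$ with $\ell S'\in A$. We have $\ell S'\notin\ell A$, because $A$ contains $J(k)[\ell]$. So a multiple of $\ell S'$ is congruent modulo $\ell A$ to one of the combinations tested, and this combination is divisible by $\ell$ in $J(k)$. This is a contradiction.

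Once a rational point is known, we compute a Weierstrass model over $k$ and apply \cite{SW}. \hfill $\Box$

\medskip
In particular, for large $q$ we can find a point of $E(k)$ outside any given set of bounded size.

\section{Intersecting six tangents with lines}\label{sec:tangents}

Let $C$ be a curve of genus two, with equation $y^2=F(X,Z)$. Let $\cV$ be the three-dimensional space of binary quadratic forms, and let $\delta$ be the discriminant, a quadratic form on $\cV$. We use the same letter for a quadratic form and its polar form, so that $\delta(P,P)=\delta(P)$. For a vector $v$ we set $\ell_v=\det(v,\cdot)$. The forms vanishing at one of the six zeros of $F$ make up six tangents to the conic $\delta=0$ in $\PP(\cV)$. The resultant of $\ell_v\ell_w$ and $F$, which is $F(v)F(w)$, vanishes on these six lines. We will control its square class by restricting it to well chosen lines.

The Frobenius map permutes the six zeros of $F$. It preserves some partition into three pairs, unless its cycle type is $(5,1)$, $(3,2,1)$ or $(3,1,1,1)$. Indeed, we can pair opposite points in a cycle of even length, and we can match two cycles of the same length. In the three remaining cases $F$ has a rational zero. We treat the two situations in turn.

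\subsection{Three pairs of tangents}\label{sec:pairs}

We assume that $F=\lambda Q_1Q_2Q_3$, where $\lambda\in k^*$ and the $Q_i$ are quadratic forms over $\bar k$ that are permuted by the Frobenius map. Let $R_i(P)$ be the resultant of $P$ and $Q_i$. This is a quadratic form on $\cV$, and
\begin{equation}\label{eq:R}
R_i(\ell_v\ell_w)=Q_i(v)Q_i(w),\qquad 4R_i(P)=\delta(P,Q_i)^2-\delta(Q_i)\delta(P).
\end{equation}
We say that the pairing is {\it general} if every non-trivial linear combination of $R_1$, $R_2$, $R_3$ over $\bar k$ has rank at least two. We assume this until the end of the subsection.

Two consequences follow from Equation~(\ref{eq:R}). First, $\delta$ is not a combination of the $R_i$, for otherwise $\delta(P,Q_1)^2$ would be one too. Second, the $Q_i$ are linearly independent. Otherwise the combinations $\sum c_iR_i$ with $\sum c_i\delta(Q_i)=0$ would form a pencil of quadratic forms in two variables, and one of them would have rank at most one.

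Let $H\subset\PP(\cV)\times\PP(\cV)$ be the scheme of pairs $(A,B)$ such that
\[R_1(A,B)=R_2(A,B)=R_3(A,B)=0.\]
It is defined over $k$ and stable under the exchange of $A$ and $B$.

\begin{lemma}\label{lem:H}
The scheme $H$ is a smooth curve of genus one that does not meet the diagonal. At all its points $(A,B)$ outside a bounded set, the three scalars $\delta(A)$, $\delta(B)$, $\delta(A,B)$ are non-zero, and the forms $A$ and $B$ have no common zero.
\end{lemma}

A point $(A,A)$ of $H$ would give a quadratic form sharing a zero with each $Q_i$. This is impossible, since the $Q_i$ are pairwise coprime. If the three equations had dependent differentials at $(A,B)$, some non-trivial combination of the $R_i$ would have both $A$ and $B$ in its kernel. Its rank would be at most one. So $H$ is a smooth complete intersection of three divisors of type $(1,1)$. It is connected, and its canonical class is trivial by adjunction.

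By the Koszul resolution, the forms of type $(1,1)$ vanishing on $H$ are the combinations of the $R_i$. So $\delta(A,B)$ does not vanish identically on $H$. The fibers of either projection $H\rightarrow\PP(\cV)$ are linear spaces, and $H$ contains no line. So these projections are embeddings, and their images are not contained in the conic $\delta=0$.

Finally, assume that $A=\ell_v\ell_a$ and $B=\ell_v\ell_b$. Then $R_i(A,B)=Q_i(v)Q_i(a,b)$. The condition $Q_i(a,b)=0$ means that $\ell_a\ell_b$ is orthogonal to $Q_i$ for $\delta$. It cannot hold for all three indices, because the $Q_i$ are independent. So $v$ is a zero of one $Q_i$, and $\ell_a\ell_b$ is determined up to a scalar by the other two. This leaves at most twelve points. \hfill $\Box$

\medskip
We now fix a non-square $\gamma\in k$. Let $H_\gamma$ be the twist of $H$ by the exchange of $A$ and $B$ and the extension $k_2=k(\sqrt\gamma)$. This is a curve of genus one over $k$. It is embedded in $\PP^8$ by the symmetric part of $A\otimes B$ and its alternating part divided by $\sqrt\gamma$. Its rational points are the points of $H(k_2)$ whose two components are conjugate. By Lemma~\ref{lem:lang} we can find one outside the bounded set of Lemma~\ref{lem:H}. We write it as
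\[A=P+\sqrt\gamma P',\qquad B=P-\sqrt\gamma P',\]
where $P$ and $P'$ are linearly independent quadratic forms over $k$. The equations of $H$ become $R_i(P)=\gamma R_i(P')$.

Multiplying $A$ by $a+b\sqrt\gamma$ replaces $P$ and $P'$ by
\[P_{a,b}=aP+\gamma bP'\qquad\text{and}\qquad P'_{a,b}=bP+aP'.\]
Every quadratic form $R$ on $\cV$ satisfies
\begin{equation}\label{eq:norm}
R(P_{a,b})-\gamma R(P'_{a,b})=(a^2-\gamma b^2)R(A,B).
\end{equation}
In particular $R_i(P_{a,b})=\gamma R_i(P'_{a,b})$ for all $a$, $b$ and $i$. It remains to make $P_{a,b}$ and $P'_{a,b}$ split over $k$. So we consider the curve $E\subset\PP^3$ with equations
\[y_1^2=\delta(P_{a,b}),\qquad y_2^2=\delta(P'_{a,b}).\]

Both $P_{a,b}$ and $P'_{a,b}$ run through the line joining $A$ and $B$. This line is not tangent to the conic, because $A$ and $B$ have no common zero. So both right-hand sides are separable quadratic forms in $(a,b)$. By Equation~(\ref{eq:norm}) for $R=\delta$, a common zero of theirs would satisfy $a=\pm b\sqrt\gamma$. But then $P_{a,b}$ is proportional to $A$ or $B$, where $\delta$ does not vanish. So $E$ is a smooth curve of genus one.

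Over $k(E)$ we have $P_{a,b}=\ell_{v_1}\ell_{v_2}$ and $P'_{a,b}=\ell_{v_3}\ell_{v_4}$. The $v_j$ define four maps $E\rightarrow\PP^1$ of bounded degree. They are not constant, again because $A$ and $B$ have no common zero. Multiplying the three relations $R_i(P_{a,b})=\gamma R_i(P'_{a,b})$, we find
\begin{equation}\label{eq:four}
F(v_1)F(v_2)=\gamma^3F(v_3)F(v_4).
\end{equation}
At every rational point of $E$ outside a bounded set, these four values are non-zero and their product is a non-square. So they are not all non-squares, and one of them gives a point of $C(k)$.

\subsection{Five tangents and a rational one}\label{sec:five}

We assume now that the cycle type is $(5,1)$, $(3,2,1)$ or $(3,1,1,1)$. We send a rational zero of $F$ to infinity, so that $f=\lambda\prod_{i=1}^5(x-\alpha_i)$. The congruence
\[G_0\equiv x^qG_1\bmod f\]
imposes five linear conditions on a pair of polynomials $G_0$, $G_1$ of degree at most two. Let $(G_0,G_1)$ be a non-zero solution over $k$, and set $\varphi=G_0/G_1$. We say that the chosen zero of $F$ is {\it general} if $\varphi$ has degree two, and if the four points consisting of $\infty$, $\varphi(\infty)$ and the two branch points of $\varphi$ are distinct. We assume this. Then $\varphi(\alpha_i)=\alpha_i^q$ for each $i$, so $\varphi$ permutes the roots of $f$. Moreover $\beta=\prod_iG_1(\alpha_i)$ lies in $k^*$.

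The line we use is $P_t=G_0-tG_1$. We write $P_t=L(t)(x-x_1)(x-x_2)$, where $L$ is the polynomial of degree one in $t$ vanishing at $\varphi(\infty)$. We compute $\prod_iP_t(\alpha_i)$ in two ways:
\[\frac{L(t)^5f(x_1)f(x_2)}{\lambda^2}=\prod_{i=1}^5G_1(\alpha_i)(\alpha_i^q-t)=-\frac{\beta f(t)}{\lambda}.\]
Let $E$ be the smooth projective model of the curve with equations
\[y_1^2=\delta(P_t),\qquad y_2^2=-\lambda\beta L(t).\]
The first double cover of the $t$-line is ramified at the branch points of $\varphi$, and the second at $\varphi(\infty)$ and $\infty$. So $E$ has genus one, and it is an intersection of two quadrics in $\PP^3$. The functions $t$, $x_1$, $x_2$ belong to $k(E)$. They are non-constant, of bounded degree, and
\begin{equation}\label{eq:three}
f(t)f(x_1)f(x_2)=\left(\frac{y_2f(t)}{L(t)^3}\right)^2.
\end{equation}
At every rational point of $E$ outside a bounded set, one of the three factors is a non-zero square.

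\subsection{The deterministic encoding}

We say that $C$ is {\it general} if it has a general pairing as in Section~\ref{sec:pairs}, or a general rational zero as in Section~\ref{sec:five}. We call it {\it exceptional} otherwise. This is decided by factoring $F$ and solving systems of bounded size.

\begin{theorem}\label{th:det}
There is a deterministic algorithm, running in polynomial time up to factoring, that computes an encoding into any general curve $C$ of genus two over a finite field of odd characteristic. In particular it finds a point of $C(k)$ whenever there is one.
\end{theorem}

When $q$ is bounded we search exhaustively. Otherwise we construct the curve $E$ of Section~\ref{sec:pairs} or Section~\ref{sec:five}, and Lemma~\ref{lem:lang} gives an encoding into $E$. At the resulting point of $E$ we evaluate the three or four candidate abscissas. By Equation~(\ref{eq:four}) or Equation~(\ref{eq:three}), $F$ takes a square value at one of them. We extract its square root with the help of a non-square computed beforehand. The candidates are non-constant functions of bounded degree on $E$, so the composite map has bounded fibers. \hfill $\Box$

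\section{Classifying the exceptional curves}\label{sec:exc}

We first check that exceptional curves are rare, in every odd characteristic.

\begin{lemma}
The proportion of separable sextic forms over $k$ that define an exceptional curve is $O(1/q)$.
\end{lemma}

We fix the permutation $\sigma$ by which the Frobenius map acts on the six ordered zeros. These then form a rational point on a twist of $(\PP^1)^6$. It suffices to show that the exceptional ones lie on a hypersurface of bounded degree.

Suppose that $\sigma$ preserves a pairing. Failing to be general is a closed condition of bounded degree on $(Q_1,Q_2,Q_3)$. It does not hold for the triple $XZ$, $(X-Z)Z$, $X(X-Z)$. Indeed, the $R_i$ are then the three products of two among the linear forms $P(0,1)$, $P(1,1)$, $P(1,0)$, and no non-trivial combination of these products is a square.

Suppose now that we are in the situation of Section~\ref{sec:five}. If $\varphi$ does not have degree two, then $G_0$ and $G_1$, viewed as quadratic forms, have a common linear factor. So a homography sends four of the $\alpha_i$ to the corresponding $\alpha_{\sigma(i)}$. This is an equality between two cross-ratios. It could hold identically only if $\sigma$ preserved these four indices and acted on them through the Klein group, which our three cycle types exclude. If $\varphi$ has degree two, it is determined by the five $\alpha_i$. The sixth zero is then general unless it is a fixed point, a ramification point or a branch point of $\varphi$. This excludes at most seven positions. \hfill $\Box$

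\medskip
When $F$ has a rational zero, one point of $C(k)$ is evident. Otherwise $F$ has a stable pairing, and the exceptions have a classical meaning. Assume that this pairing is not general. If the $Q_i$ are dependent, the three pairs are in involution and $C$ is bielliptic over $\bar k$. If they are independent, we have a non-trivial relation
\[\sum_ic_iQ_i(v)Q_i(w)=\mu(v,w)^2\]
for some symmetric bilinear form $\mu$. As a tensor, the left-hand side has rank equal to the number of non-zero $c_i$, and no $Q_i$ is a square. So $\mu$ is non-degenerate, and there is a linear map $\tau$ such that $\mu(v,\tau w)=\det(v,w)$. Let $\hat Q_i$ be the Jacobian of the two forms other than $Q_i$, taken in cyclic order. It is well known that $\sum_iQ_i(v)\hat Q_i(w)$ is a non-zero multiple of $\det(v,w)^2$, see \cite[Chapter~9]{CF}. Comparing the two relations, we find that $\hat Q_i$ is proportional to $Q_i\circ\tau$. So $C$ is isomorphic over $\bar k$ to the Richelot-isogenous curve $y^2=\hat Q_1\hat Q_2\hat Q_3$.

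Up to factoring, we can therefore find a point deterministically on every curve of genus two that has one, except possibly when the curve is geometrically bielliptic or isomorphic to one of its Richelot neighbors. Theorem~\ref{th:all} gives encodings into the exceptional curves too, but we have no deterministic way of computing their coefficients. We have not treated characteristic two, and our encodings, unlike those of \cite{FJ}, are not injective. The case of an arbitrary hyperelliptic curve of genus at least three also remains open.

\begin{thebibliography}{99}

\bibitem{Be} E.~R. Berlekamp. Factoring polynomials over large finite fields. {\it Math. Comp.}, 24:713--735, 1970.

\bibitem{BF} D. Boneh and M. Franklin. Identity-based encryption from the Weil pairing. In {\it CRYPTO 2001}, LNCS 2139, pages 213--229. Springer, 2001.

\bibitem{CF} J.~W.~S. Cassels and E.~V. Flynn. {\it Prolegomena to a Middlebrow Arithmetic of Curves of Genus 2}. Cambridge University Press, 1996.

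\bibitem{CK} J.-M. Couveignes and J.-G. Kammerer. The geometry of flex tangents to a cubic curve and its parameterizations. {\it J. Symbolic Comput.}, 47:266--281, 2012.

\bibitem{CL} J.-M. Couveignes and R. Lercier. The geometry of some parameterizations and encodings. {\it Adv. Math. Commun.}, 8:437--458, 2014. arXiv:1310.1013.

\bibitem{FJ} M. Fadavi and D. Jao. Elligator Prime in genus two: injective encodings to hyperelliptic curves and their Jacobians. arXiv:2612.33992, 2026.

\bibitem{FT} P.-A. Fouque and M. Tibouchi. Deterministic encoding and hashing to odd hyperelliptic curves. In {\it Pairing 2010}, LNCS 6487, pages 265--277. Springer, 2010.

\bibitem{Hess} F. Hess. Computing Riemann--Roch spaces in algebraic function fields and related topics. {\it J. Symbolic Comput.}, 33:425--445, 2002.

\bibitem{Ic} T. Icart. How to hash into elliptic curves. In {\it CRYPTO 2009}, LNCS 5677, pages 303--316. Springer, 2009.

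\bibitem{IL} B.-H. Im and M. Larsen. Some applications of the Hales--Jewett theorem to field arithmetic. {\it Israel J. Math.}, 198:35--47, 2013. arXiv:1202.1185.

\bibitem{KLR} J.-G. Kammerer, R. Lercier and G. Renault. Encoding points on hyperelliptic curves over finite fields in deterministic polynomial time. In {\it Pairing 2010}, LNCS 6487, pages 278--297. Springer, 2010.

\bibitem{LW} S. Lang and A. Weil. Number of points of varieties in finite fields. {\it Amer. J. Math.}, 76:819--827, 1954.

\bibitem{OAI} OpenAI. Deterministic polynomial factorization over prime fields. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Ro} L. R\'onyai. Factoring polynomials over finite fields. {\it J. Algorithms}, 9:391--400, 1988.

\bibitem{Sch} R. Schoof. Elliptic curves over finite fields and the computation of square roots mod $p$. {\it Math. Comp.}, 44:483--494, 1985.

\bibitem{SW} A. Shallue and C.~E. van de Woestijne. Construction of rational points on elliptic curves over finite fields. In {\it ANTS VII}, LNCS 4076, pages 510--524. Springer, 2006.

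\bibitem{Ska} M. Ska{\l}ba. Points on elliptic curves over finite fields. {\it Acta Arith.}, 117:293--301, 2005.

\bibitem{Ter} J. Ter\"av\"ainen. On the Liouville function at polynomial arguments. arXiv:2010.07924, 2020.

\bibitem{Ul} M. Ulas. Rational points on certain hyperelliptic curves over finite fields. {\it Bull. Pol. Acad. Sci. Math.}, 55:97--104, 2007. arXiv:0706.1448.

\bibitem{Wo} C.~E. van de Woestijne. {\it Deterministic Equation Solving over Finite Fields}. PhD thesis, Universiteit Leiden, 2006.

\end{thebibliography}

\end{document}
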